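\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sb}{\overline S}
\newcommand{\St}{\widetilde S}
\newcommand{\ZZ}{\mathfrak Z}

\title{Lagrangian crossings and symplectic resolutions without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Laurent-Gengoux turns a Lagrangian crossing of the closure of a symplectic leaf into a complete \'etale symplectic resolution, provided that the Poisson manifold has a Hausdorff symplectic groupoid containing a suitable closed subgroupoid. We replace these assumptions by necessary and sufficient conditions on the crossing, which involve no groupoid. We deduce that no assumption is needed for leaves of dimension two, and we show that this fails in every higher dimension. The construction applies to real and holomorphic Lie algebroids, and lifts multi-vector fields.
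\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation}

Symplectic resolutions come from algebraic geometry \cite{Be}. Laurent-Gengoux \cite{LG} carried them over to real and holomorphic Poisson geometry, where the space to be resolved is the closure $\Sb$ of a locally closed symplectic leaf $S$ of a Poisson manifold $M$. His construction starts from a \emph{Lagrangian crossing}: a submanifold $L\subset\Sb$ which meets every leaf of $\Sb$, and such that $L\cap S$ is dense in $L$ and Lagrangian in $S$. His main result \cite[Theorem 4.6]{LG} assumes that
\begin{enumerate}
\item[(H1)] $M$ is integrated by a Hausdorff symplectic groupoid $\Gamma$, and
\item[(H2)] the conormal bundle $TL^\perp$ is integrated by a Lie subgroupoid $R$ which is closed in $\Gamma_L^L=s^{-1}(L)\cap t^{-1}(L)$.
\end{enumerate}
It concludes that $R\backslash s^{-1}(L)$ is a complete \'etale symplectic resolution of $\Sb$. This resolution is compatible with $L$, in the sense that it has a section over $L$.

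Neither assumption is easy to test, and one would like to have simply:
\begin{center}
$(*)$\quad \emph{Every Lagrangian crossing is compatible with\\ a complete \'etale symplectic resolution.}
\end{center}
\emph{Our aim is to determine exactly when the conclusion of $(*)$ holds.} The results are the following.

\begin{enumerate}
\item \emph{A criterion} (Theorem \ref{th:main}). The anchor of $T^*M$ induces a Riemannian metric on $S$. We call $L$ \emph{tame} if its inner and outer distances are locally equivalent at small scale. A compatible symplectic resolution, possibly non-Hausdorff, exists if and only if $L$ is tame. There is then a canonical complete one, $Z(L)$. It is Hausdorff if and only if $L$ satisfies a second condition, called \emph{steadiness}. The same holds over any prescribed covering of $S$.

\item \emph{Statement $(*)$ is true when $\dim S=2$} (Theorem \ref{th:auto}). In the holomorphic case we get a complete symplectic resolution which is bijective over $S$. We get one in any dimension if the characteristic distribution of $L$ has codimension at most one everywhere.

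\item \emph{Statement $(*)$ is false in every even dimension $\geq4$}, over $\R$ and over $\C$ (Proposition \ref{pr:drop}). Moreover, some closures of leaves have a Lagrangian crossing but have neither a symplectic resolution nor a complete \'etale one, compatible or not. One of them is the closure of an adjoint orbit of $\mathfrak{so}_7(\C)$, for which (H1) holds.

\item \emph{Every} complete \'etale symplectic resolution is of the form $Z(L)$, after multiplication by a symplectic vector space (Theorem \ref{th:char}).
\end{enumerate}

Two questions remain open. For a real leaf with $\dim S=2<\dim M$, we obtain completeness and bijectivity over $S$ on two Hausdorff resolutions that may differ, and we do not know whether one resolution always has both properties. We also do not know whether every tame crossing yields a Hausdorff resolution when completeness is not required; we prove this when $\Sb\setminus S\subset L$.

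The closest earlier work is \cite{LG}, from which we take the notions of crossing and of resolution. The case of a nonnegative bracket on $\R^2$ with discrete zero set is announced there without proof (Section 6.1). Further explicit examples and some obstructions, for variants of the definition, are given by Lassoued \cite{La} and by Lassoued and Laurent-Gengoux \cite{LL}. Closed subgroupoids of a given groupoid are studied in \cite{MM}. Three of our tools are borrowed. Completing an infinitesimal action on a possibly non-Hausdorff manifold goes back to Palais \cite{Pa} (see also \cite{KM}), and tameness plays the role of his univalence. Exponential coordinates built from flows are used for local symplectic realizations in \cite{We} and for short algebroid paths in \cite{CF}. Lower bounds for periods \cite{Yo} were applied to singular foliations by Debord \cite{De}, and by Mohsen \cite{Mo} to show that limits of isotropy algebras integrate to closed subgroups.

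The paper is organised as follows. Section \ref{s:alg} answers the \emph{question} ``When does a crossing of an algebroid leaf give a resolution?'' Section \ref{s:multi} answers the \emph{question} ``Which multi-vector fields lift to it?'' Section \ref{s:symp} applies both answers to Poisson manifolds. Section \ref{s:char} characterises the resolutions so obtained, and Section \ref{s:ex} contains the examples.

\subsection{Notations and basic facts about flows}

\paragraph{Real and complex manifolds.} Let $\K=\R$ or $\C$. When $\K=\C$, \emph{smooth} means holomorphic. Flows have real time. Manifolds are Hausdorff and second countable unless we say otherwise, and submanifolds are embedded.

\paragraph{Transports.} Let $A\to M$ be a Lie algebroid of rank $r$ with anchor $\rho$. A \emph{transport} $g$ is a finite composition of flows of vector fields $\rho(a)$, where the $a$ are local sections of $A$. We keep track of the flows which compose it. Integrating the derivations $[a,\cdot]$ gives a vector bundle isomorphism $g^A$ over $g$, with $\rho\circ g^A=dg\circ\rho$. The leaves of $A$ are the orbits of the transports.

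\paragraph{Frames.} Given a local frame $e_1,\dots,e_r$ and $v\in\K^r$, put $e_v=\sum v_ie_i$, and let $E_v$ be the time-one flow of $\rho(e_v)$. By variation of constants,
\begin{equation}\label{eq:theta}
\partial_vE_v(m)\,w=\rho(\Theta_{m,v}w),\qquad
\Theta_{m,v}w=\int_0^1E^A_{(1-s)v}\big(e_w(E_{sv}m)\big)\,ds .
\end{equation}
The map $\Theta_{m,v}:\K^r\to A_{E_vm}$ is invertible for small $v$. We fix countably many frames whose domains cover $M$. A transport is \emph{rational} if it is a composition of maps $E_v$ for these frames, with $v\in\mathbb Q(i)^r\cap\K^r$.

For a Poisson manifold $(M,\pi)$ we take $A=T^*M$ and $\rho=\pi^\sharp$. We then use only frames formed by the differentials of a coordinate system, so that each $E_v$ is a Hamiltonian flow.

\paragraph{Short paths.} Let $\gamma$ be an integral curve of a vector field $V$ in coordinates, with $\|DV\|\le\lambda$ along $\gamma$. Gronwall's inequality applied to $V\circ\gamma$ gives
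\begin{equation}\label{eq:period}
|\gamma(1)-\gamma(0)-V(\gamma(0))|\le(e^\lambda-1)\,|V(\gamma(0))|.
\end{equation}
In particular, if $\lambda<\log2$ and $\gamma(1)=\gamma(0)$, then $V(\gamma(0))=0$.

\begin{lem}\label{l:short}
Near any point of the domain of a frame there are $\epsilon,C>0$ with the following property. Let $\dot\gamma=\rho(e_{a(s)})(\gamma)$ on $[0,1]$, with $a$ piecewise continuous, $\int|a|<\epsilon$, and $m=\gamma(0)$ near that point. Then $\gamma(s)=E_{v(s)}m$ for a continuous path $v$ with $v(0)=0$ and $|v|\le C\int|a|$. If $\gamma(1)=m$, then $\rho(e_{v(1)})(m)=0$.
\end{lem}
\begin{proof}
Solve $\dot v=\Theta_{m,v}^{-1}\big(e_{a(s)}(E_vm)\big)$ with $v(0)=0$. By \eqref{eq:theta}, $E_{v(s)}m$ and $\gamma(s)$ solve the same differential equation. The last claim is \eqref{eq:period} for $V=\rho(e_{v(1)})$.
\end{proof}

\begin{lem}\label{l:sat}
Let $\Omega\subset M$ be stable under rational transports. Suppose that for each $m\in\Omega$ we have $E_vm\in\Omega$ for all small $v$. Then $\Omega$ is a union of leaves.
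\end{lem}
\begin{proof}
Suppose $E_vm\in\Omega$ with $v$ small. For $v'$ near $v$, \eqref{eq:theta} and Lemma \ref{l:short} give $E_{v'}m=E_w(E_vm)$ with $w$ near $0$, so $E_{v'}m\in\Omega$. Taking $v'$ rational gives $m\in\Omega$. By Lemma \ref{l:short}, the set of times at which an integral curve of $\rho(a)$ lies in $\Omega$ is therefore open and closed.
\end{proof}

These two proofs are local. They apply equally to an action of $A$ on another manifold, with orbits in place of leaves.

\section{Resolution of the closure of an algebroid leaf}\label{s:alg}

\subsection{Definitions: crossings and resolutions}

Let $S$ be a locally closed leaf of $A$. It is open in $\Sb$, and $\Sb$ is a union of leaves. Following \cite{LG}, an \emph{\'etale resolution} of $\Sb$ is a smooth map $\phi:Z\to M$ with image $\Sb$, such that $\phi^{-1}(S)$ is dense and $\phi^{-1}(S)\to S$ is a local diffeomorphism. It is a \emph{resolution} if this last map is bijective.

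All our resolutions carry an \emph{action}: each $\rho(a)$ lifts to a vector field $\hat a$ on $Z$. By density the lift is unique, and comes from a bundle map $\alpha:\phi^*A\to TZ$. We write $\hat E_v$ for the time-one flow of $\hat e_v$. We call $Z$ \emph{complete} if every integral curve of every $\rho(a)$ lifts to an integral curve of $\hat a$, with any given initial point above its own.

\begin{defn}[\cite{LG}]
A \emph{crossing} of $\Sb$ is a submanifold $L\subset\Sb$ of $M$ which meets every leaf of $\Sb$, such that $L\cap S$ is dense in $L$ and the bundle $\rho^{-1}(TL)$ over $L\cap S$ extends to a subbundle $B\subset A|_L$.
\end{defn}

By density, $\rho(B)\subset TL$.

A \emph{marked covering} is a covering $\St\to S$, with countably many components, together with a continuous lift $j:L\cap S\to\St$. The \emph{trivial} one is $\St=S$. The \emph{universal} one has one component for each component $K$ of $L\cap S$, namely the covering associated with the image of $\pi_1(K)$. A transport $g$ lifts to an open embedding $\tilde g$ between open subsets of $\St$.

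\begin{defn}
A \emph{resolution over $\St$} is an \'etale resolution with an action and an identification $\phi^{-1}(S)=\St$ over $S$. It is \emph{compatible with $L$} if $j$ extends to a smooth section $\sigma:L\to Z$ of $\phi$ such that $d\sigma(TL)+\operatorname{im}\alpha=TZ$ along $\sigma$. A \emph{weak} resolution over $\St$ is defined in the same way, but $Z$ need not be Hausdorff.
\end{defn}

Choose a fibre metric on $A$. The formula $|w|=\min\{|a|:\rho(a)=w\}$ defines a Riemannian metric on $S$, hence on $\St$ and on $L\cap S$. Denote by $d$ the length distance on $\St$, and by $d_L$ that on $L\cap S$. Both may be infinite. A short path which starts near a given point of $M$ stays near it, and has the form considered in Lemma \ref{l:short}. So the next definition does not depend on the fibre metric.

\begin{defn}
Let a marked covering be given.
\begin{enumerate}
\item $L$ is \emph{tame at} $l\in L$ if, for all sequences $x_k,y_k\to l$ in $L\cap S$,
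\[ d(jx_k,jy_k)\to0\quad\Longrightarrow\quad d_L(x_k,y_k)\to0 .\]
It is \emph{tame} if it is tame at every point.
\item For a transport $g$ sending $l\in L$ to $l'\in L$, and $x\in L\cap S$ near $l$, put
\[ \delta_g(x)=d\big(\tilde g(jx),\,j(L\cap S)\big).\]
We call $L$ \emph{steady} if, whenever $\liminf_{x\to l}\delta_g(x)=0$, there are a frame near $l'$ and a smooth germ $v:(L,l)\to(\K^r,0)$ such that $\tilde E_{v(x)}\tilde g(jx)\in j(L\cap S)$ for all $x\in L\cap S$ near $l$.
\end{enumerate}
\end{defn}

\subsection{From a crossing to a resolution}

\begin{theo}\label{th:alg}
Let $L$ be a crossing of the closure of a locally closed leaf $S$ of a Lie algebroid, and let $(\St,j)$ be a marked covering.
\begin{enumerate}
\item $\Sb$ has an \'etale resolution with an action.
\item A weak resolution over $\St$ compatible with $L$ exists if and only if $L$ is tame. There is then a canonical complete one, $Z(L)$.
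\end{enumerate}
If $L$ is tame, then moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item $Z(L)$ is an open subset of every complete resolution over $\St$ compatible with $L$.
\item $Z(L)$ is Hausdorff if and only if $L$ is steady. For $\K=\C$, steadiness means that $\liminf_{x\to l}\delta_g=0$ always implies $\lim_{x\to l}\delta_g=0$.
\item $Z(L)$ has a Hausdorff open subset containing $\St$ and the section over $L$.
\end{enumerate}
\end{theo}

The resolution in (1) will be a disjoint union of local pieces, and we do not claim that it is complete. We first describe these pieces.

Fix $l\in L$, and a frame such that $e_1,\dots,e_q$ span a complement of $B$ along $L$ near $l$. Here $q=\dim S-\dim L$. Let $L_0\subset L$ be a small neighbourhood of $l$, and let $D\subset\K^q\subset\K^r$ be a small ball around $0$. The \emph{local model} at $l$ is
\[ T=L_0\times D,\qquad \psi:T\to M,\qquad \psi(x,u)=E_u(x).\]
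Put $T_S=\psi^{-1}(S)=(L_0\cap S)\times D$, which is dense in $T$. Put also $\tilde\psi(x,u)=\tilde E_u(jx)$ on $T_S$.

\begin{lem}\label{l:model}
The map $\psi:T_S\to S$ is a local diffeomorphism, and $A$ acts on $T$, with $\hat E_u(x,0)=(x,u)$. The orbit of $(x,u)$ has the same codimension as $\rho(B_x)$ in $T_xL$. Finally, $L\setminus S$ is the set where $\rho:B\to TL$ is not onto; it is thus analytic when $\K=\C$.
\end{lem}
\begin{proof}
Consider the map
\[ \Xi:B_x\oplus\K^q\to A_{\psi(x,u)},\qquad \Xi(b,w)=E_u^A(b)+\Theta_{x,u}w .\]
It is invertible for $u=0$, hence on $T$ after shrinking. By \eqref{eq:theta}, $\rho\,\Xi(b,w)=d\psi(\rho b,w)$. Therefore
\begin{equation}\label{eq:alpha}
\alpha\big(\Xi(b,w)\big)=(\rho b,w)
\end{equation}
defines a bundle map with $d\psi\circ\alpha=\rho$. On $T_S$ the image of $d\psi$ is then $TS$, and $\dim T=\dim S$. This proves the first claim. The curve $s\mapsto(x,su)$ is an integral curve of $\hat e_u$ for $x\in S$, hence for all $x$.

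The statement on codimensions follows from \eqref{eq:alpha}. If $\rho(B_x)=T_xL$, the orbit of $(x,0)$ is open, so it meets $T_S$ and $x\in S$. The converse is the definition of $B$.
\end{proof}

\begin{lem}\label{l:tame}
The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is tame at $l$;
\item[(b)] $\tilde\psi$ is injective on the points of $T_S$ near $(l,0)$;
\item[(c)] for $(x,u)\in T_S$ near $(l,0)$, $\tilde\psi(x,u)\in j(L\cap S)$ implies $u=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a)$\Rightarrow$(b). Let $p_k=(x_k,u_k)$ and $p_k'=(y_k,u_k')$ tend to $(l,0)$, with $\tilde\psi(p_k)=\tilde\psi(p'_k)$. Then $d(jx_k,jy_k)\le C(|u_k|+|u'_k|)$, so $d_L(x_k,y_k)\to0$. Join $p_k$ to $(x_k,0)$ radially, then to $(y_k,0)$ by a short path in $L_0\cap S$, then radially to $p_k'$. The image of this path under $\psi$ is a loop whose length tends to $0$.

For large $k$, Lemma \ref{l:short} writes this loop as $E_{v(s)}\psi(p_k)$, where $v$ is small and $\rho(e_{v(1)})$ vanishes at $\psi(p_k)$. Since $\psi$ is \'etale on $T_S$, our path is $\hat E_{v(s)}p_k$, and $\hat e_{v(1)}$ vanishes at $p_k$. Hence $p_k'=p_k$.

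(b)$\Rightarrow$(c). If $\tilde\psi(x,u)=jy$, then $y=\psi(x,u)$ is near $l$, and $jy=\tilde\psi(y,0)$.

(c)$\Rightarrow$(a). Take a short path from $jx$ to $jy$, with $x,y$ near $l$. Its projection to $S$ solves $\dot\gamma=\rho(e_{a(s)})$, with $\int|a|$ bounded by a constant times its length. The solution of $\dot p=\hat e_{a(s)}(p)$ with $p(0)=(x,0)$ stays near $(l,0)$, and $\tilde\psi$ maps it to the given path. By (c) it ends at $(y,0)$. By \eqref{eq:alpha}, its first component is a path from $x$ to $y$ in $L\cap S$ of length at most $C\int|a|$.
\end{proof}

Call \emph{chart} a manifold $U$ with a smooth map $\phi:U\to M$ and an action, such that $\phi^{-1}(S)$ is open, dense, and identified over $S$ with an open subset of $\St$. By Lemma \ref{l:tame}, a small local model at a tame point is a chart.

\begin{lem}\label{l:rigid}
Let $U$ be a chart. Let $\sigma:L_0\to U$ be a smooth section of $\phi$ which extends $j$ and satisfies $d\sigma(TL)+\operatorname{im}\alpha=TU$. Then $\tilde\psi$ extends to a diffeomorphism of germs $(T,(l,0))\to(U,\sigma(l))$. In particular $L$ is tame at $l$.
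\end{lem}
\begin{proof}
The extension is $(x,u)\mapsto\hat E_u\sigma(x)$. By density, $\alpha(b)=d\sigma(\rho b)$ for $b\in B$. So the differential of the extension at $(l,0)$ has image $d\sigma(T_lL)+\operatorname{im}\alpha$, and is bijective. Now apply Lemma \ref{l:tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alg}]
1) If $g$ is a transport, the open subset of $T$ on which $g\circ\psi$ is defined carries the action $\alpha\circ(g^A)^{-1}$ over $g\circ\psi$. We call it the \emph{translate} of $T$ by $g$. Cover $L$ by countably many local models, and take the disjoint union of all their rational translates. Its image lies in $\Sb$, contains $L$, and satisfies the hypotheses of Lemma \ref{l:sat}. So its image is $\Sb$.

\smallskip
2) Tameness is necessary, by Lemma \ref{l:rigid} applied to a Hausdorff neighbourhood of $\sigma(l)$. Assume from now on that $L$ is tame.

Declare two pointed charts equivalent if there is a germ of diffeomorphism between them which is the identity on $\St$. Let $\ZZ$ be the set of classes. A chart injects into $\ZZ$, because it is Hausdorff and its part in $\St$ is dense. These injections form a smooth atlas on $\ZZ$, which need be neither Hausdorff nor second countable. The space $\ZZ$ has a map $\phi$ to $M$ and an action, and $\phi^{-1}(S)=\St$ is dense. We shall use the following consequence of density:
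\begin{itemize}
\item[$(\dagger)$] If there are smooth germs $(\ZZ,z)\to(\ZZ,z')$ and $(\ZZ,z')\to(\ZZ,z)$, both equal to the identity on $\St$, then $z=z'$.
\end{itemize}

The translate of a chart by $g$ is again a chart, once we compose its embedding into $\St$ with $\tilde g$. So $\tilde g$ extends to a diffeomorphism $\hat g$ between the inverse images in $\ZZ$ of the domain and the range of $g$.

Let $g_s$ be the flow of $\rho(a)$. In a chart, the local flow of $\hat a$ equals $\tilde g_s$ on $\St$. It therefore identifies the translate of the chart by $g_s$ with the chart itself, and so it equals $\hat g_s$. By the group law, the integral curves of $\hat a$ in $\ZZ$ are exactly the curves $s\mapsto\hat g_sz$. They are defined as long as $g_s\phi(z)$ is.

By Lemma \ref{l:rigid}, the class of $(T,(l,0))$ does not depend on the local model. These classes extend $j$ to a smooth section $j:L\to\ZZ$, which is transverse to the orbits by \eqref{eq:alpha}. Cover $j(L)$ by countably many local models $T_i$, and put
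\[ Z(L)=\St\ \cup\bigcup_{i,\ g\text{ rational}}\hat g(T_i).\]
This set is open and second countable. By Lemma \ref{l:sat} it is a union of orbits. It is thus the union of $\St$ and of the orbits meeting $j(L)$. So it is independent of all choices, complete, and maps onto $\Sb$.

\smallskip
3) A complete compatible resolution is a chart, hence an open subset of $\ZZ$. It contains $j(L)$ by Lemma \ref{l:rigid}. It is stable under the maps $\hat E_v$, so it contains $Z(L)$. Note that completeness was used only for the sections $e_v$.

\smallskip
4) Call two points \emph{inseparable} if they have no disjoint neighbourhoods. Equivalently, they are limits of one sequence in $\St$. Let $g(l)=l'$, and let $T,T'$ be local models at $l,l'$. We claim that
\begin{equation}\label{eq:insep}
\hat g(jl)\text{ and }jl'\text{ are inseparable}\iff\liminf_{x\to l}\delta_g(x)=0 .
\end{equation}
Suppose $\tilde g\tilde\psi(x_k,u_k)=\tilde\psi'(y_k,u'_k)$, with $(x_k,u_k)\to(l,0)$ and $(y_k,u_k')\to(l',0)$. Since $g^A$ is locally bounded, $\delta_g(x_k)\le C(|u_k|+|u_k'|)\to0$. Conversely, suppose $x_k\to l$ and $d(\tilde g(jx_k),jy_k)\to0$. Then $y_k\to l'$, and Lemma \ref{l:short} gives $\tilde g(jx_k)=\hat E_{v_k}(jy_k)$ with $v_k\to0$. So this sequence tends to $jl'$, and it also tends to $\hat g(jl)$. This proves \eqref{eq:insep}.

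Suppose that $Z(L)$ is Hausdorff and $\liminf\delta_g=0$. Then $\hat g(jl)=jl'$. So $\hat g(jx)=(y(x),u(x))\in T'$ near $l$, and $v=-u$ is as required for steadiness.

Suppose that $L$ is steady, and let $z,z'$ be inseparable. If they lie over $S$ they are equal. Otherwise, after a transport, $z'=jl'$ and $z=\hat g(jl)$. Let $v$ be given by \eqref{eq:insep} and steadiness. By density, $y(x)=E_{v(x)}g(x)$ is a smooth germ with values in $L$. The smooth germ $\sigma(x)=\hat E_{-v(x)}j(y(x))$ extends $\tilde g\circ j$, and $\sigma(l)=z'$. Hence
\[ \hat g(x,u)\longmapsto\hat g\,\hat E_u\,\hat g^{-1}\sigma(x),\qquad (x,u)\in T,\]
is a smooth germ $(\ZZ,z)\to(\ZZ,z')$ equal to the identity on $\St$. By symmetry and $(\dagger)$, $z=z'$.

Finally, the existence of $v$ implies $\delta_g\to0$. Conversely, let $\K=\C$ and $\delta_g\to0$. The proof of \eqref{eq:insep} shows that $\tilde g(jx)\in T'$ tends to $(l',0)$ as $x\to l$ in $L\cap S$. Since $L\setminus S$ is analytic, Riemann's theorem extends this map to a holomorphic germ $(y,u)$, and we take $v=-u$.

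\smallskip
5) After shrinking $M$ around $L$, we may assume for this step that $L$ is closed. Choose a locally finite family of open sets $V_i$ covering $L$, and local models $T_i$, with $j(\overline{V_i}\cap L)\subset T_i$. Put
\[ W=\Big\{z\in\phi^{-1}\big(\textstyle\bigcup V_i\big):\ z\in T_i\text{ whenever }\phi(z)\in\overline{V_i}\Big\}.\]
This is an open neighbourhood of $j(L)$. Two points of $W\cup\St$ with the same image lie either both in $\St$ or both in some $T_i$. Hence $W\cup\St$ is Hausdorff.
\end{proof}

In the holomorphic case, separation can fail only along orbits of codimension at least two.

\begin{prop}\label{pr:codim}
Let $\K=\C$ and let $L$ be tame. If $\rho(B_l)$ has codimension at most one in $T_lL$ for every $l\in L$, then $Z(L)$ is Hausdorff.
\end{prop}
\begin{proof}
Put $N=\dim S$. Let $z,z'$ be inseparable, with coordinate neighbourhoods $U,U'$. The sets $U\setminus\St$ and $U'\setminus\St$ are analytic by Lemma \ref{l:model}. Let $G^\circ\subset U\times U'$ be the graph of the identity of $\St$, and let $G$ be its closure. The set $G^\circ$ is a union of connected components of the part over $S$ of the analytic set $U\times_MU'$, and this part is a manifold of dimension $N$. So $G$ is analytic of pure dimension $N$, and $\dim(G\setminus G^\circ)<N$. Both $G$ and $G\setminus G^\circ$ are invariant under the diagonal action, and $(z,z')\in G$.

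We may assume $z\notin\St$. Choose a subspace $V\subset\C^r$ of dimension $N-1$ on which $v\mapsto\hat E_vz$ is injective near $0$. Let $F=\{p:(z,p)\in G\}$. The map $(v,p)\mapsto(\hat E_vz,\hat E_vp)$ injects a neighbourhood of $(0,z')$ in $V\times F$ into $G\setminus G^\circ$. So $z'$ is isolated in $F$.

After shrinking $U$ and $U'$, the projection $G\to U$ is therefore finite and surjective, and its fibre over $z$ is one point \cite[Chapter 3]{GR}. Hence $U\cap\St\subset U'$. By Riemann's theorem this inclusion extends to a holomorphic germ sending $z$ to $z'$. We conclude by symmetry and $(\dagger)$.
\end{proof}

\section{Resolution compatible with a multi-vector field}\label{s:multi}

\begin{defn}
Let $k\ge2$. A $k$-vector field $P$ on $M$ is \emph{admissible} if, locally, for every function $f$ and every section $a$,
\[ \iota_{df}P\in\rho\big(\Gamma(\wedge^{k-1}A)\big)\qquad\text{and}\qquad\mathcal L_{\rho(a)}P\in\rho\big(\Gamma(\wedge^kA)\big).\]
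\end{defn}

A Poisson bivector field is admissible for its cotangent algebroid. The projection to $M$ of a multiplicative $k$-vector field $\Pi$ on a groupoid is admissible too. Indeed, the bracket of $\Pi$ with a right-invariant multi-vector field is right-invariant \cite{ILX}, and it suffices to project this identity to $M$.

The first condition implies that $P$ is tangent to the leaves. The \emph{normal part} of $P$ is its class in $\wedge^k(TS/TL)\cong\wedge^k(A/B)$ over $L\cap S$. It vanishes exactly when $L$ is coisotropic for $P$. The following theorem removes integrability from \cite[Theorem 3.7]{LG}, and replaces coisotropy by a necessary and sufficient condition.

\begin{theo}\label{th:multi}
An admissible $k$-vector field $P$ lifts smoothly to all small local models and their translates if and only if its normal part extends to a smooth section of $\wedge^k(A/B)$ over $L$. For tame $L$, this is also the condition for $P$ to lift to $Z(L)$.
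\end{theo}
\begin{proof}
Let $\hat P$ be the lift of $P$ to $T_S$. Choose functions $x_i$ on $M$ which restrict to coordinates on $L_0$. Along $L_0\times\{0\}$, the forms $\psi^*dx_i$ and $du_j$ make up a coframe of $T$. If $\iota_{dx_i}P=\rho(\Lambda_i)$, then $\iota_{\psi^*dx_i}\hat P=\alpha(\Lambda_i)$, which is smooth on $T$. The remaining components $\hat P(du_{j_1},\dots,du_{j_k})$ are those of the normal part. So the restriction of $\hat P$ to $(L_0\cap S)\times\{0\}$ extends to $L_0\times\{0\}$ if and only if the normal part extends. This proves necessity.

For the converse, integrate the second admissibility condition along flows. For each transport $g$, this gives locally $g^*P=P+\rho(\Lambda_g)$, with $\Lambda_g$ a smooth section of $\wedge^kA$. For $g=E_u$ the section depends smoothly on $u$. Thus, for $x\in L_0\cap S$,
\[ (\hat E_u^*\hat P)(x,0)=\hat P(x,0)+\alpha(\Lambda_{E_u})(x,0).\]
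The right side extends smoothly to all $(x,u)\in T$. Since $\hat E_u(x,0)=(x,u)$, so does $\hat P$. Finally, $\hat P+\alpha(\Lambda_g)$ lifts $P$ to the translate of $T$ by $g$.
\end{proof}

\section{Lagrangian crossings and symplectic resolutions}\label{s:symp}

\subsection{Definition of a symplectic resolution}

Let $S$ be a locally closed symplectic leaf, of dimension $2n$, of a Poisson manifold $(M,\pi)$. A Lagrangian crossing $L$ of $\Sb$ is a crossing for $T^*M$, with $B=TL^\perp$. A resolution of any of the above kinds is \emph{symplectic} if $Z$ is symplectic and $\phi$ is a Poisson map. As in \cite{LG}, it is \emph{complete} if the integral curves of local Hamiltonian vector fields lift.

Three observations relate these notions to Section \ref{s:alg}.
\begin{enumerate}
\item The action always exists, and is given by $\alpha=\pi_Z^\sharp\circ\phi^*$.
\item A smooth section $\sigma$ over $L$ is automatically transverse to the orbits. Indeed $\sigma(L)$ is Lagrangian by density, so the symplectic orthogonal of $d\sigma(TL)+\operatorname{im}\alpha$ is $d\sigma(TL)\cap\ker d\phi=0$.
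\item For a complete \'etale symplectic resolution, $\phi^{-1}(S)\to S$ is a covering. Indeed, for $v$ in a small ball of a suitable subspace, $v\mapsto E_vm$ parametrises a neighbourhood of $m\in S$. The maps $v\mapsto\hat E_vz$, for $z\in\phi^{-1}(m)$, trivialise $\phi$ over it.
\end{enumerate}
So every complete \'etale symplectic resolution with a section over $L$ is a compatible resolution over some marked covering.

\subsection{Symplectic resolution of the closure of a symplectic leaf}

\begin{theo}\label{th:main}
Let $M$ be any real or holomorphic Poisson manifold, $S$ a locally closed symplectic leaf, $L$ a Lagrangian crossing of $\Sb$, and $(\St,j)$ a marked covering.
\begin{enumerate}
\item $\Sb$ has an \'etale symplectic resolution.
\item A weak symplectic resolution over $\St$ compatible with $L$ exists if and only if $L$ is tame. In that case $Z(L)$ is one, and it is complete.
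\item A complete symplectic resolution over $\St$ compatible with $L$ exists if and only if $L$ is tame and steady. In that case $Z(L)$ is one, and it is an open subset of every other.
\item If $L$ is tame and $\Sb\setminus S\subset L$, then there is a symplectic resolution over $\St$ compatible with $L$.
\end{enumerate}
\end{theo}
\begin{proof}
Since $L$ is coisotropic, Theorem \ref{th:multi} lifts $\pi$ to a bivector field $\hat\pi$ on each local model. It is Poisson by density. Here $e_i=dx_i$ for $i\le n$, where the $x_i$ restrict to coordinates on $L$. Along $L_0\times\{0\}$ we have
\[ \hat\pi(du_i,du_j)=0,\qquad \hat\pi^\sharp(\psi^*dx_i)=\alpha(dx_i)=\partial/\partial u_i .\]
So $\hat\pi$ is nondegenerate there, hence on $T$ after shrinking. Rational transports are Poisson maps, so the rational translates of $T$ are symplectic too.

All four statements now follow from Theorem \ref{th:alg}. For (3), recall that the proof of Theorem \ref{th:alg}(3) lifts only the flows $E_v$, which are Hamiltonian. For (4), take the open set of Theorem \ref{th:alg}(5); its image contains $S\cup L=\Sb$.
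\end{proof}

\begin{rmk}
Under (H1) and (H2), the resolution of \cite[Theorem 4.6]{LG} has a section over $L$ \cite[Lemma 2.15]{LG}. So $L$ is tame and steady for the resulting marked covering. If $\Gamma$ is source-connected, every orbit of that resolution meets the section, and the resolution is $Z(L)$.
\end{rmk}

We now verify the two conditions in several cases. The \emph{characteristic distribution} of $L$ is $\pi^\sharp(TL^\perp)\subset TL$. When $\dim S=2$ its codimension is trivially at most one.

\begin{theo}\label{th:auto}
Let $L$ be a Lagrangian crossing of $\Sb$.
\begin{enumerate}
\item Suppose that near $l\in L$ there are functions $x_1,\dots,x_n$ which restrict to coordinates on $L$, and whose brackets $\{x_i,x_j\}$ vanish on $L$. Then $L$ is tame at $l$ for every marked covering. Such functions exist if the characteristic distribution has codimension at most one at $l$.
\item Let $\K=\C$, and suppose that this codimension is at most one everywhere. Then $Z(L)$ is a complete Hausdorff symplectic resolution over every marked covering, in particular over $S$.
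\item Let $\K=\R$ and $\dim S=2$. Then $\Sb$ has a symplectic resolution compatible with $L$. Moreover $Z(L)$ is a complete Hausdorff symplectic resolution over the universal marked covering, and over every marked covering if $\dim M=2$.
\end{enumerate}
In particular, $(*)$ holds whenever $\dim S=2$.
\end{theo}
\begin{proof}
1) Complete the $x_i$ to coordinates $(x,y)$ with $L=\{y=0\}$, and form the local model with $e_i=dx_i$. We check Lemma \ref{l:tame}(c). Let $p\in L\cap S$ and $E_u(p)\in L$, and put $V=\rho(e_u)$. The vector $V(p)$ has no $x$-component, while $E_u(p)-p$ has no $y$-component. So \eqref{eq:period} gives $|V(p)|\le C|u|\,|V(p)|$. For small $u$ this forces $V(p)=0$. Hence $e_u(p)\in B_p$, and $u=0$.

Now take any coordinates $(x,y)$ with $L=\{y=0\}$. Suppose that the matrix $Q_{aj}=\{y_a,x_j\}$ has rank at least $n-1$ at $l$. After reordering the $x_j$ and replacing the $y_a$ by combinations with function coefficients, we have $Q_{aj}=\delta_{aj}$ on $L$ for $a,j<n$. Put $x_i'=x_i+\sum_{a<n}K_{ia}y_a$. On $L$ the brackets $\{y_a,y_b\}$ vanish, so
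\[ \{x_i',x_j'\}=\{x_i,x_j\}+\sum_{a<n}(K_{ia}Q_{aj}-K_{ja}Q_{ai}).\]
All these vanish if, for $i,j<n$, we take
\[ K_{ij}=-\tfrac12\{x_i,x_j\},\qquad K_{nj}=-\{x_n,x_j\}+\sum_{a<n}K_{ja}Q_{an}.\]

2) Combine (1), Proposition \ref{pr:codim} and Theorem \ref{th:main}.

\smallskip
3) By (1), $L$ is tame. Let $m\in L\setminus S$. By Lemma \ref{l:model}, $\pi_m^\sharp$ vanishes on the hyperplane $T_mL^\perp$, so $\pi_m=0$. Thus the leaves in $\Sb\setminus S$ are points of $L$, and Theorem \ref{th:main}(4) gives the first claim. It remains to separate the points of $F=\phi^{-1}(m)\subset Z(L)$. This fibre is the orbit of $jm$, and is connected of dimension one.

\emph{We first find one Hamiltonian flow which is transitive on $F$.} At $jm$, the kernel of $\alpha$ is the subalgebra $\mathfrak h=T_mL^\perp$, of codimension one in the isotropy Lie algebra $\mathfrak g=T_m^*M$. At the other points of $F$ the kernel is conjugate to $\mathfrak h$. Let $\mathfrak k$ be the largest ideal of $\mathfrak g$ contained in $\mathfrak h$. By Lie's classification (see \cite{Ho}), $\mathfrak g/\mathfrak k$ is $\R$, the affine algebra of the line, or $\mathfrak{sl}_2(\R)$. Choose $\xi\in\mathfrak g$ projecting respectively to a nonzero element, a nonzero translation, or an elliptic element. Then $\xi$ lies in no conjugate of $\mathfrak h$.

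Let $f$ satisfy $f(m)=0$ and $d_mf=\xi$, and let $g_s$ be its Hamiltonian flow. The lifted flow has no zero on $F$, so it is transitive on $F$. Also $f$ is a coordinate on an interval $L_0\subset L$ around $m$.

\emph{Inseparable points produce small periodic orbits.} If $F$ contains two distinct inseparable points, we may take them to be $jm$ and $\hat g_\tau(jm)$, with $\tau\ne0$. Using the local model with $e_1=df$, we find
\[ \tilde g_{u_k}(jx_k)=\tilde g_{\tau+u_k'}(jx_k'),\]
with $x_k,x_k'\to m$ in $L\cap S$ and $u_k,u_k'\to0$. The flow preserves $f$, so $x_k=x_k'$. The trajectory $\gamma_k$ of $x_k$ is therefore an embedded circle in $S$, and some multiple of it lifts to a loop through $jx_k$. It lies in a level set of $f$ and is transverse to $L$ at $x_k$. It tends uniformly to $m$, because the periods are bounded. If $\dim M=2$ this is impossible, since the level sets of $f$ near $m$ are arcs.

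\emph{The universal marked covering.} The component of $L\cap S$ through $x_k$ is an interval, so $jx_k$ lies in a universal covering of $S$. The fundamental group of the orientable surface $S$ has no torsion. Hence $\gamma_k$ is contractible, and bounds a closed disc $\Delta_k\subset S$ \cite{Ep}.

Fix a path $\beta$ in $S$ joining two points of $L_0\cap S$ on opposite sides of $m$. For large $k$, the set $(L_0\setminus\{x_k\})\cup\beta$ is connected and disjoint from $\gamma_k$. It contains $m\notin\Delta_k$. Since $\Delta_k$ is compact and its interior is open in $\Sb$, this set is disjoint from $\Delta_k$. This contradicts the transversality of $L$ and $\gamma_k$ at $x_k$.
\end{proof}

\section{Characterisation of the symplectic resolutions so obtained}\label{s:char}

Some symplectic resolutions, such as those of certain Kleinian singularities, come from no Lagrangian crossing \cite[Section 6.5]{LG}. This limitation disappears after multiplication by a symplectic vector space.

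\begin{theo}\label{th:char}
Let $\dim S=2n$ and let $\St\to S$ be a covering. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Sb$ has a complete symplectic resolution $Z$ over $\St$;
\item[(ii)] for some $k$, the set $\Sb\times\K^{2k}$ has a Lagrangian crossing $L$ which is tame and steady for some marking of $\St\times\K^{2k}$.
\end{enumerate}
For every $Z$ as in (i), one can take $k=n$ and $L$ such that $Z(L)=Z\times\K^{2n}$.
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii). Cover $Z$ by countably many open sets $U_i$ with anti-symplectic open embeddings $\theta_i:U_i\to\K^{2n}$, whose images are bounded and, after translation, pairwise disjoint. Put
\[ L=\{(\phi(z),\theta_i(z)):z\in U_i\text{ for some }i\}.\]
This is the graph of a smooth map defined on an open subset of $\K^{2n}$. It is a Lagrangian crossing of $\Sb\times\K^{2n}$. The points $(z,\theta_i(z))$ form a section of $Z\times\K^{2n}$ over $L$.

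For product coordinate frames, the flows $E_v$ lift to $Z\times\K^{2n}$. So $L$ is tame and $Z(L)\subset Z\times\K^{2n}$, by Theorem \ref{th:alg}(2) and the proof of Theorem \ref{th:alg}(3). Translations of $\K^{2n}$ are transports, so equality holds. Since $Z(L)$ is Hausdorff, $L$ is steady.

(ii)$\Rightarrow$(i). The linear coordinates on $\K^{2k}$ have constant, nondegenerate brackets, and their flows on $Z(L)$ are complete. So the fibre $Z$ of $Z(L)\to\K^{2k}$ over $0$ is symplectic, and these flows give $Z(L)\cong Z\times\K^{2k}$. Functions pulled back from $M$ commute with these coordinates, so their Hamiltonian vector fields are tangent to $Z$. Hence $Z\to M$ is a complete symplectic resolution over $\St$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Resolutions without a groupoid}

Let $\chi$ be a polynomial on $\C^3$, and consider the bracket
\begin{equation}\label{eq:nambu}
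\{x,y\}=\tfrac12\partial_z\chi,\qquad\{y,z\}=\tfrac12\partial_x\chi,\qquad\{z,x\}=\tfrac12\partial_y\chi .
\end{equation}
Suppose that $\{\chi=0\}$ is a reduced irreducible surface with one singular point. By Theorem \ref{th:auto}(2), every germ of smooth curve on the surface through that point gives a complete symplectic resolution. For $\chi=xy-z^l$, this avoids the change of ambient manifold made in \cite{LG} to secure (H1).

Assumption (H1) can indeed fail while the conclusion holds. Give $M_1=\mathbb S^2\times\mathbb S^2\times(-\frac12,\frac12)$ the leafwise forms $(1+t)\omega\oplus(1+\sqrt2\,t)\omega$. Its monodromy groups are not discrete, so it is not integrable \cite{CF}. Multiply it by $\R^2$ with $\{x,y\}=x^2+y^2$, and let $S=\mathbb S^2\times\mathbb S^2\times\{0\}\times(\R^2\setminus0)$. The product of the two equators with the $x$-axis is a Lagrangian crossing. It is compatible with the product of $\mathbb S^2\times\mathbb S^2$ and the complete resolution of the plane given by Theorem \ref{th:auto}(3).

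\subsection{The teardrop: failure of $(*)$ from dimension four on}

Give $\K^3$ the bracket \eqref{eq:nambu} for $\chi=x^2+y^2-z^2(1-z)$. Let $S_0$ be the leaf through $(0,0,1)$, so that $\overline{S_0}=S_0\cup\{0\}$. Over $\R$, this leaf is $\{\chi=0,\ 0<z\le1\}$, a topological plane. Over $\C$ it contains the real leaf. On $D=\{(a,b)\in\K^2:|a|^2+|b|^2<1\}$ define $\mu=(x,y,z)$ by
\[ z=a^2+b^2,\qquad x=\sqrt{1-z}\,(a^2-b^2),\qquad y=2\sqrt{1-z}\,ab .\]
Then $\chi\circ\mu=0$ and $\mu^{-1}(0)=\{0\}$. For $\{a,b\}=-\frac14$ one finds $\{z,x\}=y$ and $\{y,z\}=x$. The third relation of \eqref{eq:nambu} then follows from $\{x,\chi\circ\mu\}=0$. So $\mu$ is a Poisson map.

Let $M=\K^3\times D$, where $D$ now has the opposite bracket, and let $S=S_0\times D$. The graph $L$ of $\mu$ is a Lagrangian crossing of $\Sb$.

\begin{prop}\label{pr:drop}
For every marked covering, $L$ is not tame. Hence no complete \'etale symplectic resolution is compatible with $L$. If $\K=\R$, then $\Sb$ has no weak symplectic resolution over any covering of $S$. The same statements hold for $\Sb\times\K^{2k}$ and $L\times\K^k$.
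\end{prop}
\begin{proof}
Let $l_\pm\in L$ be the points over $(\pm\epsilon,0)\in D$. Since $\mu$ is even, a segment in the factor $D$ joins them in $S$, and its length is $O(\epsilon)$. The real half circle of radius $\epsilon$ joins them in $L\cap S$. These two paths form a loop whose projection to $S_0$ lies in the real leaf. The loop is thus contractible in $S$, and $d(jl_+,jl_-)=O(\epsilon)$.

On the other hand, $\rho(B)$ vanishes at the origin of $L\cong D$. So a unit speed path $w(s)$ in $L\cap S$ near the origin satisfies $|\dot w|\le C|w|$ in Euclidean norm. By Gronwall's inequality, $d_L(l_+,l_-)$ is bounded below by a positive constant. Hence $L$ is not tame, and Theorem \ref{th:main} applies.

Let $\K=\R$, let $Z$ be a weak symplectic resolution over $\St$, and let $\zeta\in Z$ lie over $\{0\}\times D$. Since $|x|,|y|\le z$ on $\Sb$, the pull-backs of $x,y,z$ are critical at $\zeta$. The linear parts of their Hamiltonian vector fields define a representation of $\mathfrak{sl}_2(\R)$ on $T_\zeta Z$. It is trivial on the symplectic plane spanned by the Hamiltonian vectors of $a$ and $b$, and it preserves the orthogonal plane.

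The flow of $z$ is $2\pi$-periodic on $S$. As $S$ is simply connected, it is $2\pi$-periodic on $\St$, hence near $\zeta$. In the standard representation its linear part would give $-1$ at time $2\pi$. So the representation is trivial. By \eqref{eq:period}, the Hamiltonian vector field of $z$ then vanishes near $\zeta$. This is absurd, since it has no zero on $S$ near $\{0\}\times D$.

An additional factor $\K^{2k}$ changes none of these arguments.
\end{proof}

\subsection{An adjoint orbit with a crossing and no resolution}

Identify $M=\mathfrak{so}_7(\C)$ with its dual. Let $s\neq0$ lie in the block $\mathfrak{so}_2$. Its centraliser is $\mathfrak l=\mathfrak{so}_2\oplus\mathfrak{so}_5$. Let $O$ be the minimal nilpotent orbit of $\mathfrak{so}_5\cong\mathfrak{sp}_4$, and let $S$ be the adjoint orbit containing $s+O$. Then $\dim S=14$, and $\Sb\setminus S$ is the orbit of $s$. Assumption (H1) holds, with $\Gamma=T^*\mathrm{SO}_7(\C)$.

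\begin{prop}
$\Sb$ has a Lagrangian crossing, but no weak symplectic resolution over any covering of $S$.
\end{prop}
\begin{proof}
Near $s$, the subspace $\mathfrak l$ is transverse to the orbit of $s$, and its transverse Poisson structure is the linear one. The splitting theorem \cite{We} therefore identifies $\Sb$ locally with $\overline O\times\C^{10}$. The moment map $\C^4\to\mathfrak{sp}_4$ has image $\overline O$ and is \'etale over $O$. Its graph, multiplied by a Lagrangian subspace of $\C^6$, gives a crossing.

Suppose that $Z$ is a weak symplectic resolution over $\St$. Let $h\in\mathfrak{so}_5$ and $h'\in\mathfrak{so}_2$ generate plane rotations of period one. The paths $\exp(th)$ and $\exp(th')$ both join $1$ to $-1$ in the simply connected group $\mathrm{Spin}_7(\C)$, and $h'$ fixes $s+O$ pointwise. So the period-one orbits of $h$ are contractible in $S$. The flow of $h$ is therefore $1$-periodic on $\St$.

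Let $\zeta\in\phi^{-1}(s)$. Near $\zeta$, the set $Y=\phi^{-1}(\mathfrak l)$ is a symplectic submanifold of dimension $4$. It is transverse to the orbits, so $Y\cap\St$ is dense in $Y$. It carries a Hamiltonian action of $\mathfrak{so}_5$ whose moment map vanishes at $\zeta$. The $\mathfrak{so}_5$-orbit of $\zeta$ is thus isotropic, of dimension at most $2$. As $\mathfrak{so}_5$ has no subalgebra of codimension $1$ or $2$, the point $\zeta$ is fixed.

By periodicity, $\exp h=1$ in the four-dimensional representation $T_\zeta Y$. So this representation is not the spin representation, and it is trivial. By \eqref{eq:period}, the vector field of $h$ vanishes on $Y$ near $\zeta$. But $Y\cap\St$ is \'etale over $s+O$, and $h$ fixes no nonempty open subset of $O$ pointwise. This is a contradiction.
\end{proof}

\subsection{A tame crossing which is not steady}

Let $M$ be the quotient of $\mathfrak{sl}_3(\K)\times\K^2$ by the Poisson automorphism
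\[ (\xi,q,p)\mapsto(-\xi^T,q+1,p).\]
Let $S$ be the leaf where $\xi$ is nilpotent of rank one. Let $\mathfrak n$ and $\mathfrak n'$ be the spaces of strictly upper triangular matrices supported in the first row and in the last column respectively. Let $L$ be the image of $\mathfrak n\times\{0\}\times\K$. It is a Lagrangian crossing. The functions $\xi_{12},\xi_{13},p$ commute, so $L$ is tame by Theorem \ref{th:auto}(1).

Take $\St=S$, and let $l$ be the origin of $L$. Follow the flow of $p$ for time one, and then conjugate by a suitable cyclic permutation matrix. This is a transport $g$ which fixes $l$ and maps $L$ onto the image of $\mathfrak n'\times\{0\}\times\K$. The nonzero points of the line $\mathfrak n\cap\mathfrak n'$ lie in $S$, and converge in $Z(L)$ to both $jl$ and $\hat g(jl)$. These two points differ, because the image of $d\phi$ is $\mathfrak n\oplus\K^2$ at the first and $\mathfrak n'\oplus\K^2$ at the second.

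So $L$ is not steady for the trivial covering, and no complete symplectic resolution over $S$ is compatible with it. Steadiness therefore cannot be dropped from Theorem \ref{th:main}(3).

\end{document}
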